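\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\bol}{\operatorname{bol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Ws}{W^s_{\rm loc}}
\newcommand{\Wu}{W^u_{\rm loc}}
\newcommand{\cB}{\mathcal B}
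\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\conorm}{\mathfrak m}

\title[Periodic gaps, holonomies and dominated splittings]{Periodic Lyapunov Gaps and Dominated Splittings for Cocycles with Holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37H15, 37D30}
\keywords{linear cocycles, dominated splitting, periodic Lyapunov exponents, holonomies, fiber bunching}

\begin{document}

\begin{abstract}
Let $A$ be a continuous $\GL(d,\R)$-cocycle over a transitive subshift of finite type which admits continuous stable and unstable holonomies. We show that a uniform gap
\[
 \lambda_k(p)-\lambda_{k+1}(p)\ge c>0
\]
at the periodic points forces a dominated splitting of index $k$. No bunching, H\"older regularity or irreducibility is assumed. In particular, the criterion holds for all fiber-bunched cocycles in every dimension, which removes the strong bunching hypothesis from a theorem of Backes. We also prove that the fiber-bunching threshold cannot be raised, in any dimension and for any index. In dimension two we find the exact size of the gap that is needed beyond this threshold.
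\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Consider a homeomorphism $f$ of a compact metric space and a continuous $\GL(d,\R)$-valued cocycle $A$ over $f$. A \emph{dominated splitting of index $k$} for $A$ is a continuous invariant splitting $\R^d=E(x)\oplus F(x)$, with $\dim E(x)=k$, in which vectors of $E$ grow faster than vectors of $F$ at a uniform exponential rate. By a theorem of Bochi and Gourmelon \cite{BochiGourmelon}, such a splitting exists exactly when the ratio between the $k$-th and $(k+1)$-st singular values of $A^n(x)$ grows exponentially, uniformly in $x$. Hence domination provides $c>0$ such that the Lyapunov exponents satisfy
\begin{equation}\label{eq:gap}
 \lambda_k(p)-\lambda_{k+1}(p)\ge c\quad\text{for every periodic point }p.
\end{equation}

We ask when \eqref{eq:gap} is also sufficient, the base being a transitive subshift of finite type. Some hypothesis on $A$ is required, since Velozo \cite{Velozo} found a H\"older $\SL(2,\R)$-cocycle which satisfies \eqref{eq:gap} and is not dominated. Backes \cite{Backes} recently proved that \eqref{eq:gap} is sufficient when $A$ is H\"older and \emph{strongly bunched}. For $d\ge3$, that condition allows only one third of the rate of nonconformality permitted by the usual fiber bunching.

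Our main result is that \eqref{eq:gap} implies domination as soon as $A$ is continuous and admits continuous stable and unstable holonomies. This covers all fiber-bunched cocycles. We deduce it from an approximation theorem: after passing to the diagonal blocks of a suitable invariant flag, the singular values along any long orbit segment agree, on the exponential scale, with the eigenvalue moduli of a periodic orbit. As a further consequence, $A$ is uniformly hyperbolic whenever its periodic exponents stay away from zero, with no assumption on how many of them are positive.

The result is sharp in two respects. One holonomy is not enough, and the criterion fails for H\"older cocycles that miss the fiber-bunching inequality by an arbitrarily small amount. For $d=2$ we determine exactly how far the inequality may fail in terms of $c$, and this includes the borderline case of equality. We do not settle that borderline case when $d\ge3$; see Remark~\ref{rem:borderline}.

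Besides \cite{Backes}, three cases of the main theorem were known. Velozo \cite{Velozo} treated fiber-bunched cocycles in \emph{dimension two}, Kassel and Potrie \cite{KasselPotrie} treated \emph{locally constant} cocycles, and Park \cite{Park} treated \emph{typical} fiber-bunched cocycles. The last two works also compare singular values with eigenvalues, in the tradition of Abels--Margulis--Soifer \cite{AMS} and Benoist \cite{Benoist}. Other criteria do not need holonomies but ask more of the exponents. DeWitt and Gogolev \cite{DeWittGogolev} assume that the whole periodic spectrum of a H\"older cocycle is nearly constant, and Yemini \cite{Yemini} assumes that the gap survives $C^0$ perturbations.

Our two-dimensional result is a sharp form of the criterion of \cite{DeWittGogolev} for $d=2$. Whether counterexamples exist close to fiber bunching was asked by Velozo. It is reported in \cite{DeWittGogolev} that Guysinsky had announced a criterion similar to theirs for $\SL(2,\R)$-cocycles, and that his techniques may be used to address Velozo's question.

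\subsection{Why are holonomies enough?}
The proofs in \cite{KasselPotrie} and \cite{Backes} replace the cocycle by a semisimple one and then close up long orbit segments. In \cite{Backes} the reduction respects both holonomies, and strong bunching serves to show that certain objects invariant under the stable holonomy are also invariant under the unstable one. We never need such an invariance. Instead we semisimplify twice, once for each holonomy, obtaining two cocycles with the same Lyapunov exponents as $A$.

The stable semisimplification has no evident unstable holonomy. However, up to a scalar factor, each of its irreducible pieces is a quotient of a cocycle which has one. This suffices to concatenate copies of an orbit segment without losing norm, and it gives lower bounds for Lyapunov exponents (Section~\ref{sec:closing}). The matching upper bounds come from the unstable semisimplification, whose norm turns out to be, up to subexponential factors, the smallest among all block diagonal reductions (Section~\ref{sec:comparison}).

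\section{Statements}\label{sec:statements}

We now introduce the objects involved and give the precise results.

\subsection{Subshifts of finite type}
Throughout, $f:\Sigma\to\Sigma$ is the left shift on a two-sided subshift of finite type. We assume that it is \emph{transitive}, that is, its transition matrix is irreducible. So there is $L_0$ such that any symbol can be joined to any symbol by an admissible path with between $1$ and $L_0$ steps. The local stable and unstable sets of $x=(x_i)_{i\in\Z}$ are
\[
 \Ws(x)=\{y:y_i=x_i\text{ for }i\ge0\}\;\text{ and }\;
 \Wu(x)=\{y:y_i=x_i\text{ for }i\le0\}.
\]
When $x_0=y_0$, we denote by $[x,y]$ the unique point of $\Wu(x)\cap\Ws(y)$. We write
\[
 x\sim_ny\quad\text{if}\quad x_i=y_i\text{ for }0\le i\le n.
\]
H\"older continuity refers to the metric $\theta^{N(x,y)}$, where $\theta\in(0,1)$ is fixed and $N(x,y)=\min\{|i|:x_i\ne y_i\}$.

\subsection{Cocycles and Lyapunov exponents}
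A \emph{cocycle} is a continuous map $A:\Sigma\to\GL(d,\R)$, and $A^n(x)=A(f^{n-1}x)\cdots A(x)$. The singular values of a matrix $g$ are $\sigma_1(g)\ge\cdots\ge\sigma_d(g)$. We write $\conorm(g)=\sigma_d(g)$ for its conorm and $\bol(g)=\sigma_1(g)/\sigma_d(g)$ for its bolicity. The \emph{Lyapunov exponents} of an ergodic measure $\mu$ are the almost sure limits
\[
 \lambda_i(\mu)=\lim_{n\to\infty}\frac1n\log\sigma_i(A^n(x)).
\]
For the measure carried by a periodic point $p=f^np$ we write $\lambda_i(p)$. The numbers $e^{n\lambda_i(p)}$ are the moduli of the eigenvalues of $A^n(p)$.

\subsection{Holonomies and fiber bunching}
\begin{definition}\label{def:holonomy}
Let $*\in\{s,u\}$. A \emph{stable} ($*=s$) or \emph{unstable} ($*=u$) \emph{holonomy} for $A$ is a family of linear isomorphisms $H^*_{x,y}$, defined for $y\in W^*_{\rm loc}(x)$ and continuous in $(x,y)$, such that
\[
 H^*_{x,x}=\Id,\quad H^*_{y,z}H^*_{x,y}=H^*_{x,z}\quad\text{and}\quad
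 H^*_{fx,fy}A(x)=A(y)H^*_{x,y}
\]
whenever the terms are defined. We say that $A$ \emph{admits holonomies} if it has both a stable and an unstable holonomy.
\end{definition}

For an $\alpha$-H\"older cocycle, put
\[
 \beta=\alpha\log(1/\theta)\;\text{ and }\;
 \Delta(A)=\sup_{p\text{ periodic}}\bigl(\lambda_1(p)-\lambda_d(p)\bigr).
\]
Such a cocycle is \emph{fiber-bunched} if $\sup_x\bol(A^N(x))<e^{\beta N}$ for some $N\ge1$. Fiber-bunched cocycles admit holonomies \cite{BGV,BochiGaribaldi}, and so do all locally constant cocycles.

Kalinin \cite[Theorem~1.3]{Kalinin} proved that, for a H\"older cocycle,
\begin{equation}\label{eq:kalinin}
 \sup_p\lambda_1(p)<a\quad\Longrightarrow\quad
 \sup_{x\in\Sigma,\,n\ge0}e^{-an}\norm{A^n(x)}<\infty.
\end{equation}
Applying this to $A\otimes(A^{T})^{-1}$, we see that fiber bunching is equivalent to $\Delta(A)<\beta$. Likewise, for $d\ge3$ the strong bunching of \cite{Backes} is equivalent to $\Delta(A)<\beta/3$.

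\subsection{Dominated splittings}
A continuous $A$-invariant splitting $\R^d=E(x)\oplus F(x)$ with $\dim E(x)=k$ is \emph{dominated of index $k$} if there are $C>0$ and $\tau\in(0,1)$ with
\[
 \norm{A^n(x)|_{F(x)}}\le C\tau^n\,\conorm\bigl(A^n(x)|_{E(x)}\bigr)
 \quad\text{for all }x\in\Sigma,\ n\ge0.
\]
The cocycle is \emph{uniformly hyperbolic} if it has a continuous invariant splitting in which $E$ is uniformly exponentially expanded and $F$ is uniformly exponentially contracted. Here one of the two bundles may be zero.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $f:\Sigma\to\Sigma$ be a transitive two-sided subshift of finite type and let $A:\Sigma\to\GL(d,\R)$ be a continuous cocycle admitting holonomies, for instance a fiber-bunched cocycle. Let $k\in\{1,\ldots,d-1\}$, and suppose that \eqref{eq:gap} holds for some $c>0$. Then $A$ admits a dominated splitting of index $k$.
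\end{theorem}

Theorem~\ref{thm:main} will follow from the next statement, in which no gap is assumed.

\begin{theorem}\label{thm:approximation}
Let $A:\Sigma\to\GL(d,\R)$ be a continuous cocycle admitting holonomies. There are continuous invariant subbundles $0=V_0\subset\cdots\subset V_m=\Sigma\times\R^d$ such that the cocycle $B$ induced by $A$ on $\bigoplus_iV_i/V_{i-1}$ has the following property. Given $\varepsilon>0$, there is $n_0$ such that for every $x\in\Sigma$ and $n\ge n_0$ some periodic point $p$ satisfies
\[
 \abs{\frac1n\log\sigma_i(B^n(x))-\lambda_i(p)}<\varepsilon
 \quad\text{for }i=1,\ldots,d.
\]
\end{theorem}

\begin{corollary}\label{cor:hyperbolic}
Let $A$ be a continuous cocycle admitting holonomies. If there is $c>0$ such that $|\lambda_i(p)|\ge c$ for every $i$ and every periodic point $p$, then $A$ is uniformly hyperbolic.
\end{corollary}

The last result describes what happens beyond fiber bunching.

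\begin{theorem}\label{thm:sharp}
Fix $\alpha>0$ and $c>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $d\ge2$ and $k\in\{1,\ldots,d-1\}$ there is an $\alpha$-H\"older cocycle over the full shift on two symbols which has $\bol(A(x))=e^{\beta+c}$ for every $x$, satisfies \eqref{eq:gap}, and has no dominated splitting of index $k$. In particular, $\Delta(A)\le\beta+c$.
\item If $d=2$, every $\alpha$-H\"older cocycle over $\Sigma$ which satisfies \eqref{eq:gap} and $\Delta(A)<\beta+c$ has a dominated splitting.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:borderline}
Thus a uniform periodic gap implies domination when $\Delta(A)<\beta$, and $\beta$ cannot be replaced by any larger number. When $\Delta(A)=\beta$, the implication holds if $d=2$ or if $A$ admits holonomies. We do not know whether it holds in the remaining case.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} also applies to cocycles with holonomies over a transitive Anosov diffeomorphism or a hyperbolic basic set. A Markov coding maps local stable and unstable sets into local stable and unstable manifolds, and periodic points to periodic points. So the hypotheses lift to the subshift. The conclusion descends by Theorem~\ref{thm:BG} below, because the coding is onto.
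\end{remark}

\section{Preliminaries: general constructions}\label{sec:prelim}

This section collects the standard facts used in the proof.

\subsection{Cocycles on vector bundles}
We shall also call \emph{cocycle} a continuous real vector bundle $Y\to\Sigma$ equipped with a continuous family of isomorphisms $A_Y(x):Y_x\to Y_{fx}$. Norms refer to a continuous inner product on $Y$, and $\lambda_1(Y,\mu)$ is the top Lyapunov exponent. The original cocycle is $\cE=\Sigma\times\R^d$ with $A_\cE=A$.

An \emph{$s$-cocycle} is a cocycle together with a stable holonomy. An \emph{$s$-subbundle} is a continuous subbundle invariant under both the cocycle and the holonomy. We define \emph{$u$-cocycles} and \emph{$u$-subbundles} in the same way. Duals, tensor products, exterior powers, and quotients by such subbundles inherit the holonomy, which we still denote by $H^s$ or $H^u$. For $n\ge0$ we have
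\begin{equation}\label{eq:equivariance}
 A_Y^n(y)=H^*_{f^nx,f^ny}\,A_Y^n(x)\,H^*_{y,x},
\end{equation}
with $*=s$ if $y\in\Ws(x)$, and with $*=u$ if $f^ny\in\Wu(f^nx)$. Holonomies are bounded by compactness. So in either case the singular values of $A_Y^n(x)$ and $A_Y^n(y)$ agree up to a bounded factor.

\emph{Constants $C$ and error terms $o(n)$, $o(1)$ are always uniform in the points and vectors under consideration.}

Let $V\subset Y$ be a continuous invariant subbundle of rank $r\ge1$. Since $\Sigma$ is totally disconnected, $\Lambda^rV$ has a continuous unit section $\xi$. Then
\begin{equation}\label{eq:plucker}
 \Lambda^rA_Y^n(x)\,\xi(x)=\chi_n(x)\,\xi(f^nx),\qquad
 \chi_n(x)=\prod_{i=0}^{n-1}\chi(f^ix),
\end{equation}
for a continuous nowhere vanishing function $\chi$. Uniform continuity of $\log|\chi|$ gives
\begin{equation}\label{eq:scalar}
 e^{-o(n)}\le\abs{\chi_n(y)/\chi_n(x)}\le e^{o(n)}\quad\text{whenever }x\sim_ny.
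\end{equation}

\subsection{Domination and maximal growth}
We use the following two results.

\begin{theorem}[{\cite[Theorem~A]{BochiGourmelon}}]\label{thm:BG}
A continuous cocycle has a dominated splitting of index $k$ if and only if there are $C>0$ and $\tau\in(0,1)$ such that $\sigma_{k+1}(A^n(x))\le C\tau^n\sigma_k(A^n(x))$ for all $x$ and all $n\ge0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~A.3]{Morris}}]\label{thm:variational}
If $Y$ is a cocycle and $\Omega\subset\Sigma$ is a nonempty compact invariant set, then
\[
 \lim_{n\to\infty}\frac1n\log\max_{x\in\Omega}\norm{A_Y^n(x)}=\sup_\mu\lambda_1(Y,\mu),
\]
where $\mu$ ranges over the ergodic measures supported in $\Omega$.
\end{theorem}

\subsection{Flags and graded cocycles}
A \emph{flag} in a cocycle $Y$ is a chain $\cV$ of continuous invariant subbundles $0=V_0\subset\cdots\subset V_m=Y$, repetitions being allowed. Its \emph{graded cocycle} is $\gr_\cV Y=\bigoplus_iV_i/V_{i-1}$. A linear map $g$ between fibers which respects the flag induces a map $\gr g$ between the graded fibers. This operation is additive and multiplicative, and $\norm{\gr g}\le\norm g$.

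The flag $\cV$ induces a flag $(F_j)$ in $\Lambda^qY$, where
\begin{equation}\label{eq:induced-flag}
 F_j=\operatorname{span}\{v_1\wedge\cdots\wedge v_q:\ v_l\in V_{i_l},\ i_1+\cdots+i_q\le j\}.
\end{equation}
Flags in tensor products are defined similarly. There are canonical identifications $\gr(\Lambda^qY)=\Lambda^q(\gr Y)$ and $\gr(Y\otimes Y')=\gr Y\otimes\gr Y'$. They are compatible with any holonomy that preserves the given flags.

\begin{lemma}\label{lem:graded}
The cocycles $Y$ and $\gr_\cV Y$ have the same Lyapunov exponents for every ergodic measure. If $\gr_\cV Y$ has a dominated splitting of index $k$, then so does $Y$.
\end{lemma}

\begin{proof}
Identify $V_i/V_{i-1}$ with $V_i\cap V_{i-1}^\perp$. Then $A_Y$ is block upper triangular and $A_{\gr Y}$ is its diagonal part. Let $D_t$ be multiplication by $t^i$ on the $i$-th block. The conjugates $D_t(fx)A_Y(x)D_t(x)^{-1}$ converge uniformly to $A_{\gr Y}(x)$ as $t\to\infty$. Domination is $C^0$-open (see \cite[Fact~2.4]{KasselPotrie}) and invariant under conjugacy, which proves the second assertion.

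The top exponent equals $\inf_n\frac1n\int\log\norm{A_Y^n}\,d\mu$, so it is upper semicontinuous in the cocycle. Hence $\lambda_1(Y,\mu)\le\lambda_1(\gr Y,\mu)$. The opposite inequality follows from $\norm{\gr g}\le\norm g$. Applying this to all exterior powers proves the first assertion.
\end{proof}

\subsection{Periodic approximation of ergodic measures}
The next lemma is due to Kalinin \cite{Kalinin} for H\"older cocycles and to Backes, Lemos and Rocha \cite{BLR} for cocycles with holonomies. We include a short proof.

\begin{lemma}\label{lem:periodic}
Suppose that $A$ admits holonomies. For every ergodic measure $\mu$ there are periodic points $p_j$ with $\lambda_i(p_j)\to\lambda_i(\mu)$ for all $i$.
\end{lemma}

\begin{proof}
By Lusin's theorem and Poincar\'e recurrence, there are an Oseledets regular point $x$ and times $n_j\to\infty$ such that $f^{n_j}x\to x$ and, for each $q$, the Oseledets splitting of $\Lambda^qA$ at $f^{n_j}x$ converges to the one at $x$. For large $j$, let $p_j$ be the periodic point that repeats $x_0\cdots x_{n_j-1}$, and put $z_j=[p_j,x]$. By \eqref{eq:equivariance},
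\[
 A^{n_j}(p_j)=H^u_{f^{n_j}z_j,p_j}H^s_{f^{n_j}x,f^{n_j}z_j}\,A^{n_j}(x)\,H^s_{z_j,x}H^u_{p_j,z_j}.
\]
All the points appearing here converge to $x$, so the four holonomies tend to $\Id$.

Fix $q$ and put $\kappa=\lambda_1(\mu)+\cdots+\lambda_q(\mu)$. Write $\Lambda^q\R^d=T\oplus S$, where $T$ is the top Oseledets space at $x$ and $S$ is the sum of the others. There are $g_j\to\Id$ such that $M_j=g_j\Lambda^qA^{n_j}(x)$ preserves $T$ and $S$. Then $\Lambda^qA^{n_j}(p_j)$ is conjugate to $R_jM_j$ for some $R_j\to\Id$. Both $\norm{M_j}$ and $\conorm(M_j|_T)$ have exponential growth rate $\kappa$, while $\norm{M_j|_S}/\conorm(M_j|_T)\to0$. So, for large $j$, the map $R_jM_j$ preserves the cone $\{\norm{v_S}\le\norm{v_T}\}$ and multiplies $\norm{v_T}$ there by at least $\conorm(M_j|_T)/2$. Its spectral radius therefore lies between $\conorm(M_j|_T)/2$ and $2\norm{M_j}$. Thus $\lambda_1(p_j)+\cdots+\lambda_q(p_j)\to\kappa$ for every $q$.
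\end{proof}

\section{A reduction that uses a single holonomy}\label{sec:reduction}

Here we show that $s$-cocycles behave like finite-dimensional representations of a group. By reversing time, the same is true of $u$-cocycles. The starting point is a way to produce continuous subbundles, close in spirit to the spannability argument of Bochi and Garibaldi \cite{BochiGaribaldi}.

Call a family of subspaces $S_x\subset Y_x$ \emph{lower semicontinuous} if each $S_x$ is spanned by the values at $x$ of continuous local sections of $Y$ that take values in the family. In that case $x\mapsto\dim S_x$ is lower semicontinuous. If the dimension is constant, then $S$ is a continuous subbundle.

\begin{lemma}\label{lem:span}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $Y$ be an $s$-cocycle and let $S$ be a lower semicontinuous, $H^s$-invariant family with $A_Y(x)S_x\subset S_{fx}$ for all $x$. Then $S$ is an $s$-subbundle.
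\item Let $Y$ be a $u$-cocycle and let $S$ be a lower semicontinuous family with $A_Y(x)S_x=S_{fx}$ for all $x$. Then the spaces
\[
 \langle S\rangle_x=\sum_{y\in\Wu(x)}H^u_{y,x}S_y
\]
form a $u$-subbundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set where $\dim S_x$ is maximal is open, so it contains a cylinder. Given $x$, transitivity provides $y\in\Ws(x)$ and $n\ge0$ with $f^{-n}y$ in that cylinder. Then $\dim S_x=\dim S_y\ge\dim S_{f^{-n}y}$. Hence the dimension is constant, and (i) follows.

(ii) The family $\langle S\rangle$ is $H^u$-invariant. For $y\in\Wu(fx)$ we have
\[
 H^u_{y,fx}S_y=A_Y(x)H^u_{f^{-1}y,x}S_{f^{-1}y},
\]
so $\langle S\rangle_{fx}\subset A_Y(x)\langle S\rangle_x$. If $\zeta$ is a continuous section of $S$ near $y\in\Wu(x)$, then
\begin{equation}\label{eq:local-section}
 x'\longmapsto H^u_{[x',y],x'}\,\zeta([x',y])
\end{equation}
is a continuous section of $\langle S\rangle$ near $x$, with value $H^u_{y,x}\zeta(y)$ at $x$. So $\langle S\rangle$ is lower semicontinuous, and we may apply (i) over $f^{-1}$.
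\end{proof}

A nonzero $s$-cocycle is \emph{$s$-irreducible} if it has no $s$-subbundle other than $0$ and itself. A direct sum of $s$-irreducible cocycles is called \emph{$s$-semisimple}. A maximal chain of $s$-subbundles is an \emph{$s$-composition series}. Such a chain always exists, and its graded cocycle is $s$-semisimple. We use the same terms with $u$ in place of $s$.

\begin{proposition}\label{prop:semisimple}
Every $s$-subbundle of an $s$-semisimple cocycle is $s$-semisimple and has a complementary $s$-subbundle. Tensor products and exterior powers of $s$-semisimple cocycles are $s$-semisimple. The same statements hold for $u$-cocycles.
\end{proposition}

This follows from Lemma~\ref{lem:span} and a theorem of Chevalley. The details are in Appendix~\ref{app:semisimple}.

\section{Comparing two graded cocycles}\label{sec:comparison}

The aim of this section is to show that the graded cocycle of a $u$-composition series has essentially the smallest norm among all graded cocycles. The second flag below need not be invariant under any holonomy.

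\begin{proposition}\label{prop:comparison}
Let $X$ be a $u$-cocycle, let $\cN=(N_h)$ be a $u$-composition series of $X$, and let $\cV$ be any flag in $X$. There is an open and dense $f$-invariant set $O\subset\Sigma$ such that, for every compact set $K\subset O$,
\[
 \bigl\|A^n_{\gr_\cN X}(x)\bigr\|\le e^{o(n)}\,\bigl\|A^n_{\gr_\cV X}(x)\bigr\|
 \quad\text{for all }x\in K.
\]
\end{proposition}

The error term may depend on $K$. In the rest of the section, $\gr$ without a subscript refers to $\cN$, and $(F_j)$ is the flag induced by $\cN$ in $\Lambda^rX$ as in \eqref{eq:induced-flag}.

\subsection{Projections from Pl\"ucker vectors}
For $\xi\in\Lambda^rX_x$ and $\phi\in(\Lambda^rX_x)^*$, define an endomorphism $\Pi(\xi,\phi)$ of $X_x$, bilinear in $(\xi,\phi)$, by
\begin{equation}\label{eq:Pi}
 \Pi(e_1\wedge\cdots\wedge e_r,\phi)\,v
 =\sum_{i=1}^r\phi(e_1\wedge\cdots\wedge e_{i-1}\wedge v\wedge e_{i+1}\wedge\cdots\wedge e_r)\,e_i.
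\end{equation}
This is well defined because the right-hand side is multilinear and alternating in $e_1,\ldots,e_r$. We have $\norm{\Pi(\xi,\phi)}\le C\norm\xi\norm\phi$, and the following properties hold.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $g\,\Pi(\xi,\phi)\,g^{-1}=\Pi\bigl((\Lambda^rg)\xi,\ \phi\circ\Lambda^rg^{-1}\bigr)$ for every isomorphism $g:X_x\to X_y$.
\item\label{P2} If $\xi$ spans $\Lambda^rV$ for an $r$-plane $V$ and $\phi(\xi)=1$, then $\Pi(\xi,\phi)$ is a projection onto $V$.
\item\label{P3} Let $\xi\in F_j$. If $\phi$ vanishes on $F_{j-1}$, then $\Pi(\xi,\phi)$ preserves every $N_h$. If $\phi$ vanishes on $F_j$, then moreover $\gr\Pi(\xi,\phi)=0$.
\end{enumerate}
The first two are immediate from \eqref{eq:Pi}. For the third, we may assume that $\xi=e_1\wedge\cdots\wedge e_r$ with $e_i\in N_{h_i}$ and $\sum h_i\le j$. If $v\in N_h$, the wedge in the $i$-th term of \eqref{eq:Pi} lies in $F_{j-h_i+h}$. So this term vanishes unless $h_i\le h$ in the first case, and unless $h_i\le h-1$ in the second.

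\begin{lemma}\label{lem:projections}
Let $V\subset X$ be a continuous invariant subbundle. There is an open and dense invariant set $O\subset\Sigma$ with the following property. If $K\subset O$ is compact, $x\in K$ and $n\ge1$, then there are projections $\pi$ of $X_x$ onto $V_x$ and $\pi'$ of $X_{f^nx}$ onto $V_{f^nx}$ which preserve $\cN$ and satisfy
\[
 \norm\pi,\norm{\pi'}\le e^{o(n)}\quad\text{and}\quad
 \gr\bigl(A_X^n(x)\pi\bigr)=\gr\bigl(\pi'A_X^n(x)\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $V$ has rank $r\ge1$. Take $\xi$ and $\chi$ as in \eqref{eq:plucker}, and let $j$ be the least integer such that $\xi(x)\in F_j$ for every $x$. Put $Y=F_j/F_{j-1}$. It is a $u$-subbundle of $\Lambda^r(\gr X)$, so it is $u$-semisimple by Proposition~\ref{prop:semisimple}. The image $\zeta$ of $\xi$ in $Y$ is a continuous section with
\[
 A_Y^n(x)\zeta(x)=\chi_n(x)\zeta(f^nx).
\]
The set $O=\{x:\zeta(x)\ne0\}$ is open and invariant. It is nonempty by the choice of $j$, and therefore dense.

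Let $U=\langle\R\zeta\rangle$ be the $u$-subbundle given by Lemma~\ref{lem:span}(ii). We claim that
\begin{equation}\label{eq:inverse-on-U}
 |\chi_n(x)|\,\bigl\|A_Y^n(x)^{-1}|_{U_{f^nx}}\bigr\|\le e^{o(n)}\quad\text{for all }x\in\Sigma.
\end{equation}
Near each point, $U$ has a frame made of sections of the form \eqref{eq:local-section}. By compactness, every unit vector $v\in U_{f^nx}$ can therefore be written as
\[
 v=\sum_it_i\,H^u_{f^ny_i,f^nx}\,\zeta(f^ny_i),
 \quad\text{with }f^ny_i\in\Wu(f^nx)\text{ and }\sum_i|t_i|\le C.
\]
Then $A_Y^n(x)^{-1}v=\sum_it_i\,\chi_n(y_i)^{-1}H^u_{y_i,x}\zeta(y_i)$. Since $y_i\sim_nx$, the claim follows from \eqref{eq:scalar}.

Fix a $u$-subbundle $U'$ with $Y=U\oplus U'$. For $x\in K$, choose $\ell\in Y_x^*$ which vanishes on $U'_x$ and satisfies $\ell(\zeta(x))=1$. As $\norm\zeta$ is bounded below on $K$, we may take $\norm\ell\le C$. Put
\[
 \ell'=\chi_n(x)\,\ell\circ A_Y^n(x)^{-1}.
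\]
Then $\ell'(\zeta(f^nx))=1$ and $\ell'$ vanishes on $U'_{f^nx}$. So \eqref{eq:inverse-on-U} gives $\norm{\ell'}\le e^{o(n)}$.

Regard $\ell$ and $\ell'$ as functionals on $F_j$ that vanish on $F_{j-1}$. Extend them by zero on $F_j^\perp$ to functionals $\phi$ on $\Lambda^rX_x$ and $\phi'$ on $\Lambda^rX_{f^nx}$, and set
\[
 \pi=\Pi(\xi(x),\phi)\;\text{ and }\;\pi'=\Pi(\xi(f^nx),\phi').
\]
By \ref{P2} and \ref{P3}, these are projections onto $V$ that preserve $\cN$, and their norms are at most $e^{o(n)}$. Finally, with $g=A_X^n(x)$, property \ref{P1} gives
\[
 g\pi g^{-1}-\pi'=\Pi\bigl(\xi(f^nx),\ \chi_n(x)\,\phi\circ\Lambda^rg^{-1}-\phi'\bigr).
\]
The functional on the right vanishes on $F_j$, by the definition of $\ell'$. Hence $\gr(g\pi g^{-1}-\pi')=0$ by \ref{P3}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparison}}
Apply Lemma~\ref{lem:projections} to each member of $\cV=(V_i)_{i=0}^m$, and let $O$ be the intersection of the resulting sets. Given $x\in K$ and $n\ge1$, let $\pi_i,\pi_i'$ be the projections onto $V_i$, and put $g=A_X^n(x)$ and $P_i=\pi_i\pi_{i+1}\cdots\pi_m$. Since $P_0=0$ and $P_m=\Id$, we have
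\[
 \Id=\sum_{i=1}^m(P_i-P_{i-1})=\sum_{i=1}^m(\Id-\pi_{i-1})P_i.
\]
Multiplying by $g$ and using the lemma, we obtain
\[
 \gr g=\sum_{i=1}^m\gr\bigl((\Id-\pi'_{i-1})\,g\,P_i\bigr).
\]
Now $P_i$ takes values in $V_i$, and $\Id-\pi'_{i-1}$ vanishes on $V_{i-1}$. So $(\Id-\pi'_{i-1})gP_i$ factors through the map induced by $g$ on $V_i/V_{i-1}$, and its norm is at most
\[
 \norm{\Id-\pi'_{i-1}}\,\bigl\|A^n_{\gr_\cV X}(x)\bigr\|\,\norm{P_i}
 \le e^{o(n)}\bigl\|A^n_{\gr_\cV X}(x)\bigr\|.
\]
Summing over $i$ completes the proof.\qed

\section{Concatenating orbit segments}\label{sec:closing}

In this section $X$ is a cocycle with both holonomies, and $Z=V/V'$ is an $s$-irreducible quotient of two $s$-subbundles $V'\subset V\subset X$. We show that copies of any word can be joined by bridges of bounded length in such a way that their norms on $Z$ essentially multiply. First we find a substitute for an unstable holonomy on $Z$.

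\begin{lemma}\label{lem:cover}
There are a $u$-cocycle $Y$, a continuous nowhere vanishing function $\chi$, and a continuous family of surjective linear maps $\psi(x):Y_x\to Z_x$ such that
\begin{equation}\label{eq:cover}
 A_Z^n(x)\,\psi(x)=\chi_n(x)\,\psi(f^nx)\,A_Y^n(x).
\end{equation}
Moreover, for every nonzero $v\in Y_x$ there is $y\in\Wu(x)$ with $\psi(y)H^u_{x,y}v\ne0$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $V$, take $\xi$ and $\chi$ as in \eqref{eq:plucker}, and consider the $u$-cocycle $\widetilde Y=\Lambda^{r-1}X^*$. Contraction with $\xi(x)$ maps $\widetilde Y_x$ onto $V_x$. Let $\widetilde\psi(x)$ be its composition with the quotient map $V_x\to Z_x$. Contraction commutes with linear isomorphisms, so \eqref{eq:plucker} gives \eqref{eq:cover} for $\widetilde\psi$.

In particular, $\ker\widetilde\psi$ is a continuous invariant subbundle, and so is its annihilator $S\subset\widetilde Y^*$. By Lemma~\ref{lem:span}(ii), the annihilator $R$ of $\langle S\rangle$ is a $u$-subbundle of $\widetilde Y$. Explicitly,
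\[
 R_x=\bigcap_{y\in\Wu(x)}\ker\bigl(\widetilde\psi(y)H^u_{x,y}\bigr).
\]
The quotient $Y=\widetilde Y/R$ and the map $\psi$ induced by $\widetilde\psi$ have the required properties.
\end{proof}

Given $a,z\in\Sigma$, a \emph{bridge of length $l\ge0$ from $a$ to $z$} is a pair $\gamma=(b,l)$ with $b\in\Wu(a)$ and $f^lb\in\Ws(z)$. It determines the linear map
\[
 \Psi_\gamma=H^s_{f^lb,z}\,A_Z^l(b)\,\psi(b)\,H^u_{a,b}:\ Y_a\longrightarrow Z_z.
\]
If $a'_0=a_0$ and $z'_0=z_0$, we get a bridge from $a'$ to $z'$ by placing the word $b_0\cdots b_l$ between the past of $a'$ and the future of $z'$. Its map depends continuously on $(a',z')$. We call it the \emph{continuation} of $\gamma$.

\begin{lemma}\label{lem:bridges}
There are $L\ge L_0$ and $\delta>0$ such that, for all $a,z\in\Sigma$, $v\in Y_a$ and $\ell\in Z_z^*$, some bridge $\gamma$ from $a$ to $z$ of length at most $L$ satisfies
\[
 |\ell(\Psi_\gamma v)|\ge\delta\norm\ell\norm v.
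\]
\end{lemma}

\begin{proof}
Fix $a$ and $v\ne0$. For each $z$, let $S_z\subset Z_z$ be the span of the vectors $\Psi_\gamma v$, where $\gamma$ ranges over all bridges from $a$ to $z$. The family $S$ is $H^s$-invariant. Replacing $(b,l)$ by $(b,l+1)$ shows that $A_Z(z)S_z\subset S_{fz}$, and continuation shows that $S$ is lower semicontinuous. By Lemma~\ref{lem:span}(i), $S$ is an $s$-subbundle. It is nonzero by the last assertion of Lemma~\ref{lem:cover}, so $S=Z$.

Thus, for every $(a,v,z,\ell)$ with $\norm v=\norm\ell=1$, some bridge has $\ell(\Psi_\gamma v)\ne0$. Its continuation gives a positive lower bound on a neighborhood of $(a,v,z,\ell)$. The set of such quadruples is compact, so finitely many of these neighborhoods cover it.
\end{proof}

Let $\Omega_L(x,n)$ be the set of all $y\in\Sigma$ for which there are integers $(\tau_i)_{i\in\Z}$ with
\[
 n\le\tau_{i+1}-\tau_i\le n+L\;\text{ and }\;f^{\tau_i}y\sim_nx\quad\text{for every }i.
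\]
This set is compact and invariant.

\begin{proposition}\label{prop:closing}
Let $L$ be as in Lemma~\ref{lem:bridges}, or any larger integer. For all $x\in\Sigma$ and $n\ge1$ there is an ergodic measure $\mu$ supported in $\Omega_L(x,n)$ with
\[
 \lambda_1(Z,\mu)\ge\frac1n\log\norm{A_Z^n(x)}-o(1).
\]
\end{proposition}

\begin{proof}
We first claim that, given $z\in\Sigma$ and $\ell\in Z_z^*$, there are $y\sim_nx$ and $t\in[n,n+L]$ such that $f^ty\in\Ws(z)$ and
\begin{equation}\label{eq:one-step}
 \bigl\|\ell\circ H^s_{f^ty,z}A_Z^t(y)\bigr\|\ge e^{-o(n)}\norm{A_Z^n(x)}\norm\ell.
\end{equation}
Choose a unit vector $w\in Y_x$ whose image $v=A_Y^n(x)w$ has norm $\norm{A_Y^n(x)}$. Let $\gamma=(b,l)$ be the bridge from $f^nx$ to $z$ given by Lemma~\ref{lem:bridges} for $v$ and $\ell$. Put $y=f^{-n}b$ and $t=n+l$. Then $y\sim_nx$ and $y\in\Wu(x)$. By \eqref{eq:cover} and \eqref{eq:equivariance},
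\[
 H^s_{f^ty,z}A_Z^t(y)\bigl(\psi(y)H^u_{x,y}w\bigr)=\chi_n(y)\,\Psi_\gamma v.
\]
So the left-hand side of \eqref{eq:one-step} is at least $C^{-1}|\chi_n(y)|\norm{A_Y^n(x)}\norm\ell$. On the other hand, the maps $\psi(x)$ have uniformly bounded right inverses, so \eqref{eq:cover} gives $\norm{A_Z^n(x)}\le C|\chi_n(x)|\norm{A_Y^n(x)}$. The claim now follows from \eqref{eq:scalar}.

Since $L\ge L_0$, there is a point $z^0\sim_nx$ fixed by $f^t$ for some $t\in[n,n+L]$. Choose a unit covector $\ell_0\in Z^*_{z^0}$. Having defined $(z^{j-1},\ell_{j-1})$, let $(z^j,t_j)$ be the pair given by the claim, and put
\[
 \ell_j=\ell_{j-1}\circ H^s_{f^{t_j}z^j,z^{j-1}}A_Z^{t_j}(z^j).
\]
With $T_j=t_1+\cdots+t_j$, the properties of $H^s$ give $\ell_j=\ell_0\circ H^s_{f^{T_j}z^j,z^0}A_Z^{T_j}(z^j)$. The point $[z^0,z^j]$ belongs to $\Omega_L(x,n)\cap\Ws(z^j)$. Hence, by \eqref{eq:equivariance} and \eqref{eq:one-step},
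\[
 \max_{y\in\Omega_L(x,n)}\bigl\|A_Z^{T_j}(y)\bigr\|\ge C^{-1}\norm{\ell_j}
 \ge C^{-1}\bigl(e^{-o(n)}\norm{A_Z^n(x)}\bigr)^j.
\]
We have $n\le T_j/j\le n+L$ and $\bigl|\log\norm{A_Z^n(x)}\bigr|\le Cn$. Taking logarithms, dividing by $T_j$ and letting $j\to\infty$, we conclude by Theorem~\ref{thm:variational}.
\end{proof}

\section{From singular values to periodic orbits}\label{sec:final}

We now put together the upper bound of Section~\ref{sec:comparison} and the lower bound of Section~\ref{sec:closing}.

\begin{proof}[Proof of Theorem~\ref{thm:approximation}]
Let $\cV$ be an $s$-composition series of $\cE$, and put $\cB=\gr_\cV\cE$ and $B=A_\cB$. For $1\le q\le d$, write
\[
 b_q(x,n)=\frac1n\log\norm{\Lambda^qB^n(x)}\;\text{ and }\;
 \kappa_q(\mu)=\lambda_1(\mu)+\cdots+\lambda_q(\mu).
\]
Since $\norm{\Lambda^qg}=\sigma_1(g)\cdots\sigma_q(g)$, Lemma~\ref{lem:periodic} reduces the theorem to finding, for each $(x,n)$, an ergodic measure $\mu$ with
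\begin{equation}\label{eq:goal}
 |\kappa_q(\mu)-b_q(x,n)|\le o(1)\quad\text{for }q=1,\ldots,d.
\end{equation}

\smallskip\noindent\emph{Step 1: choice of a cylinder.}
For each $q$, let $Y_q$ be the graded cocycle of a $u$-composition series of $\Lambda^q\cE$. Apply Proposition~\ref{prop:comparison} to this series and to the flag induced by $\cV$, whose graded cocycle is $\Lambda^q\cB$. The intersection of the $d$ sets so obtained is nonempty, open and invariant. Hence it contains a cylinder $K$ defined by nonnegative coordinates only. Thus $K$ is a compact union of local stable sets, and
\begin{equation}\label{eq:on-K}
 \bigl\|A^n_{Y_q}(z)\bigr\|\le e^{o(n)}\norm{\Lambda^qB^n(z)}\quad\text{for all }z\in K\text{ and all }q.
\end{equation}
By transitivity there is $J$ such that, for every $x\in\Sigma$, we can find $x'\in K$ and $0\le j\le J$ with $f^jx'\in\Ws(x)$. As $\cB$ is an $s$-cocycle, \eqref{eq:equivariance} gives $|b_q(x',n+j)-b_q(x,n)|\le C/n$. So it suffices to prove \eqref{eq:goal} for $x\in K$.

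\smallskip\noindent\emph{Step 2: the lower bound.}
The cocycle $X=\bigotimes_{q=1}^d\Lambda^q\cE$ has both holonomies, and $\cV$ induces in it a flag of $s$-subbundles with graded cocycle $T=\bigotimes_{q=1}^d\Lambda^q\cB$. By Proposition~\ref{prop:semisimple}, $T$ and each of its graded pieces are $s$-semisimple. So we can fix a decomposition of $T$ as a finite direct sum of cocycles $Z$ of the kind considered in Section~\ref{sec:closing}. Take $L$ large enough for all of them.

Given $x\in K$ and $n\ge1$, one of the summands satisfies
\[
 \norm{A_Z^n(x)}\ge C^{-1}\norm{A_T^n(x)}=C^{-1}\prod_{q=1}^d\norm{\Lambda^qB^n(x)}.
\]
Let $\mu$ be the measure on $\Omega_L(x,n)$ that Proposition~\ref{prop:closing} provides for this summand. Using Lemma~\ref{lem:graded}, we get
\begin{equation}\label{eq:lower}
 \sum_{q=1}^d\kappa_q(\mu)=\lambda_1(T,\mu)\ge\lambda_1(Z,\mu)\ge\sum_{q=1}^db_q(x,n)-o(1).
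\end{equation}

\smallskip\noindent\emph{Step 3: the upper bound.}
Let $y\sim_nx$ and put $z=[y,x]$. Then $f^nz\in\Wu(f^ny)$ and $z\in\Ws(x)\subset K$. We use in turn the unstable holonomy of $Y_q$, the estimate \eqref{eq:on-K}, and the stable holonomy of $\cB$ to obtain
\[
 \bigl\|A^n_{Y_q}(y)\bigr\|\le C\bigl\|A^n_{Y_q}(z)\bigr\|
 \le e^{o(n)}\norm{\Lambda^qB^n(z)}\le e^{o(n)}\norm{\Lambda^qB^n(x)}.
\]
Every orbit in $\Omega_L(x,n)$ consists of segments of length $n$ starting at such points $y$, separated by at most $L$ iterates. Submultiplicativity and Lemma~\ref{lem:graded} therefore give
\begin{equation}\label{eq:upper}
 \kappa_q(\mu)=\lambda_1(Y_q,\mu)\le b_q(x,n)+o(1)\quad\text{for }q=1,\ldots,d.
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} imply \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:approximation} with $\varepsilon=c/4$. By \eqref{eq:gap},
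\[
 \sigma_{k+1}(B^n(x))\le e^{-cn/2}\sigma_k(B^n(x))\quad\text{for all }x\in\Sigma\text{ and }n\ge n_0.
\]
Theorem~\ref{thm:BG} shows that $B$ has a dominated splitting of index $k$. By Lemma~\ref{lem:graded}, so does $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyperbolic}]
By Theorem~\ref{thm:approximation}, for large $n$ no singular value of $B^n(x)$ lies in $[e^{-cn/2},e^{cn/2}]$. The number $k(x,n)$ of singular values larger than $1$ is then continuous in $x$. One more factor of the cocycle changes each singular value by a bounded ratio, so $k(x,n)=k(x,n+1)=k(fx,n)$ for all large $n$. By transitivity, this number is a constant $k$. Taking $x$ periodic, we find that $\lambda_i(p)\ge c$ for $i\le k$ and $\lambda_i(p)\le-c$ for $i>k$. By Lemma~\ref{lem:periodic}, the same holds for every ergodic measure.

If $0<k<d$, let $E\oplus F$ be the dominated splitting given by Theorem~\ref{thm:main}. Otherwise take the trivial splitting with $\dim E=k$. For each ergodic measure, the exponents along $E$ are the $k$ largest ones. Theorem~\ref{thm:variational}, applied to $A|_F$ and to the inverse of $A|_E$, shows that $F$ is uniformly contracted and $E$ is uniformly expanded.
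\end{proof}

\section{Beyond fiber bunching}\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}. As in Velozo's example \cite{Velozo}, we destroy domination by exchanging the expanding and contracting directions along one orbit. We use a heteroclinic orbit in place of his homoclinic one. A periodic orbit that comes $\theta^m$-close to the exchange then spends at least $2m$ iterates on each such passage, and this yields the exact threshold.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Suppose first that $d=2$. Put $a=(\beta+c)/2$ and $D=\operatorname{diag}(e^a,e^{-a})$. For $x\in\{0,1\}^\Z$, let
\[
 m(x)=\sup\{m\ge0:\ x_{-m}=\cdots=x_{-1}=0\text{ and }x_0=\cdots=x_{m-1}=1\}.
\]
So $m(x)=0$ unless $x_{-1}x_0=01$. Define $A(x)=DR_{\vartheta(x)}$, where $R_\vartheta$ is the rotation by $\vartheta$ and $\vartheta(x)\in[0,\pi/2]$ is determined by
\[
 \cos\vartheta(x)=\min\{1,\,2e^{-\beta m(x)}\}.
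\]
Clearly $\bol(A(x))=e^{\beta+c}$. If $x_i=y_i$ for $|i|<n$, then either $m(x)=m(y)$ or both numbers are at least $n-1$. Hence $|\vartheta(x)-\vartheta(y)|\le Ce^{-\beta n}$, and $A$ is $\alpha$-H\"older. At the point $z$ with $m(z)=\infty$ we have
\[
 A^{2n}(f^{-n}z)=D^nR_{\pi/2}D^n=R_{\pi/2},
\]
so $A$ is not dominated.

At the two fixed points the gap is $2a>c$. Any other periodic orbit is a concatenation of words $0^N1^M$ with $N,M\ge1$. The matrix along such a word is $D^MR_\vartheta D^N$, where $\cos\vartheta=\min\{1,2\eta\}$ and $\eta=e^{-\beta\min\{N,M\}}$. We claim that it preserves the cone $\{|v_2|\le|v_1|\}$ and multiplies $|v_1|$ there by at least
\[
 \eta\,e^{a(N+M)}\ge e^{c(N+M)/2}.
\]
This is clear if $\vartheta=0$, so assume that $\cos\vartheta=2\eta$. For $v$ in the cone, $D^Nv=e^{aN}v_1\cdot(1,t)$ with $|t|\le e^{-2aN}\le\eta$. The vector $(u_1,u_2)=R_\vartheta(1,t)$ satisfies
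\[
 u_1\ge2\eta-|t|\ge\eta\;\text{ and }\;u_2^2=1+t^2-u_1^2\le1.
\]
Since $e^{-2aM}\le\eta$, its image under $D^M$ lies in the cone, and the claim follows. Thus $\lambda_1(p)=-\lambda_2(p)\ge c/2$ for every periodic point $p$.

For general $d$ and $k$, take the direct sum $e^a\Id_{k-1}\oplus A\oplus e^{-a}\Id_{d-k-1}$. It has the same bolicity, and the $k$-th and $(k+1)$-st singular values of its iterates are the two singular values of $A^n(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Dividing $A$ by $|\det A|^{1/2}$, we may assume that $|\det A|=1$. Then $\lambda_2=-\lambda_1$, and every product $g=A^n(x)$ satisfies $\norm{g^{-1}}=\norm g$ and $\bol(g)=\norm g^2$. Choose $a$ and $\varepsilon>0$ with
\[
 \max\{\Delta(A),\beta\}<2a<\beta+c-\varepsilon.
\]
By \eqref{eq:kalinin}, $\norm{A^n(x)}\le Ce^{an}$ for all $x$ and $n\ge0$.

Suppose that $A$ is not dominated. By Theorem~\ref{thm:BG}, there are arbitrarily large $n$ and points $x$ with $\norm{A^{2n}(x)}\le e^{\varepsilon n}$. Take $p\sim_{2n}x$ fixed by $f^t$ for some $t\in[2n,2n+L_0]$. By \eqref{eq:gap},
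\begin{equation}\label{eq:periodic-large}
 \norm{A^{2n}(p)}\ge C^{-1}e^{cn}.
\end{equation}
Write $G_{i,j}=A^{j-i}(f^ix)$, $P_{i,j}=A^{j-i}(f^ip)$ and $\Xi_i=A(f^ip)-A(f^ix)$. H\"older continuity gives $\norm{\Xi_i}\le Ce^{-\beta\min\{i,2n-i\}}$ for $0\le i\le 2n$. We telescope the two halves of the product in opposite directions:
\begin{align*}
 P_{0,n}&=G_{0,n}+\sum_{i=1}^nG_{i,n}\,\Xi_{i-1}\,P_{0,i-1},\\
 P_{n,2n}&=G_{n,2n}+\sum_{j=1}^nP_{2n-j+1,2n}\,\Xi_{2n-j}\,G_{n,2n-j}.
\end{align*}
Multiplying these identities, we obtain
\[
 \norm{A^{2n}(p)}\le C\sum_{i,j=0}^ne^{(a-\beta)(i+j)}\norm{G_{i,2n-j}}.
\]
If $i+j\le n$, we use $G_{i,2n-j}=G_{2n-j,2n}^{-1}A^{2n}(x)G_{0,i}^{-1}$ to get $\norm{G_{i,2n-j}}\le Ce^{a(i+j)+\varepsilon n}$. If $i+j>n$, we use $\norm{G_{i,2n-j}}\le Ce^{a(2n-i-j)}$. In both cases the corresponding term of the sum is at most $Ce^{(2a-\beta+\varepsilon)n}$. Therefore
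\[
 \norm{A^{2n}(p)}\le Cn^2e^{(2a-\beta+\varepsilon)n}.
\]
Since $2a-\beta+\varepsilon<c$, this contradicts \eqref{eq:periodic-large} for large $n$.
\end{proof}

\begin{remark}\label{rem:one-holonomy}
A single holonomy does not suffice in Theorem~\ref{thm:main}. Take $a>\beta$ and $D=\operatorname{diag}(e^a,e^{-a})$. If $x_0=0$ and this symbol is followed by exactly $M\in\{1,2,\ldots,\infty\}$ consecutive ones, put
\[
 A(x)=\begin{pmatrix}e^{-\beta M}&1\\1&0\end{pmatrix}D.
\]
Otherwise put $A(x)=D$. This cocycle is $\alpha$-H\"older and constant on local stable sets, so $H^s=\Id$ is a stable holonomy. Its entries are nonnegative and $|\det A|=1$. Multiplying the upper left entries along a periodic orbit gives $\lambda_1(p)=-\lambda_2(p)\ge a-\beta$. As before, arbitrarily long products along the orbit of $\cdots000111\cdots$ are isometries, so $A$ is not dominated.
\end{remark}

\appendix
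\section{Proof of Proposition~\ref{prop:semisimple}}\label{app:semisimple}

We identify $s$-cocycles with the representations of a group, which plays the role of an algebraic hull (compare \cite[Section~2]{EFW}). The proof rests on two classical results.

\begin{theorem}[{\cite[Theorem~2.11]{DeligneMilne}}]\label{thm:tannaka}
Let $\mathcal C$ be a rigid abelian tensor category whose unit object has endomorphism ring $\R$. Suppose that there is an exact, faithful, $\R$-linear tensor functor from $\mathcal C$ to finite-dimensional real vector spaces. Then $\mathcal C$ is equivalent, as a tensor category, to the category of finite-dimensional representations of an affine group scheme over $\R$.
\end{theorem}

\begin{theorem}[{Chevalley \cite[p.~88]{Chevalley}}]\label{thm:chevalley}
Over a field of characteristic zero, the tensor product of two finite-dimensional semisimple representations of any group is semisimple.
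\end{theorem}

Let $\mathcal C$ be the category of $s$-cocycles over $\Sigma$. Its morphisms are the continuous bundle maps over the identity that commute with the cocycles and with the stable holonomies. Direct sums, tensor products and duals are taken fiberwise, and they make $\mathcal C$ a rigid $\R$-linear tensor category. The endomorphisms of the trivial line bundle are the continuous $f$-invariant functions, which are constant by transitivity.

If $\varphi:Y\to Y'$ is a morphism, the family $\varphi(x)Y_x$ satisfies the hypotheses of Lemma~\ref{lem:span}(i). Hence $\varphi$ has constant rank. Its fiberwise kernel, image and cokernel are therefore $s$-cocycles, and $Y/\ker\varphi\to\operatorname{im}\varphi$ is an isomorphism. So $\mathcal C$ is abelian. For a fixed point $x$ of the space $\Sigma$, not necessarily periodic, the tensor functor $Y\mapsto Y_x$ is exact. It is also faithful, because a morphism of constant rank that vanishes at $x$ vanishes everywhere.

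By Theorem~\ref{thm:tannaka}, $\mathcal C$ is equivalent to the category of representations of an affine group scheme $G$. Under this equivalence, $s$-subbundles correspond to subrepresentations, and $s$-semisimple cocycles to semisimple representations. This gives the first assertion of Proposition~\ref{prop:semisimple}.

The action of $G$ on two given representations factors through a linear algebraic group $G'$ over $\R$. A representation of $G'$ is semisimple if and only if its complexification is a semisimple representation of the group $G'(\C)$. So Theorem~\ref{thm:chevalley} shows that tensor products of $s$-semisimple cocycles are $s$-semisimple. Exterior powers are $s$-subbundles of tensor powers, so they are $s$-semisimple as well. The statements for $u$-cocycles follow by replacing $f$ with $f^{-1}$.\qed

\end{document}
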